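\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\ff{\mathbb{F}}
\newcommand\fl{\mathbb{F}_\ell}
\newcommand\gm{\mathbb{G}_m}
\newcommand\dme{DM^{eff}}
\newcommand\dmgm{DM_{gm}}
\newcommand\thom{t_{hom}}
\newcommand\tmot{t_{mot}}
\newcommand\mg{\mathcal{M}}
\newcommand\hh{\mathcal{H}}
\newcommand\pp{\mathcal{P}}
\newcommand\ihom{\underline{\operatorname{Hom}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Res{Res}
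\DeclareMathOperator\St{St}
\DeclareMathOperator\spe{Spec}

\begin{document}

\title{On the homotopy $t$-structure, the dimension filtration, and algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the homotopy $t$-structure $\thom$ on Voevodsky's category $\dme(k,\Lambda)$ restricts to the subcategory $d_{\le n}$ generated by varieties of dimension at most $n$. If $k$ is finitely generated over $\q$ and $\Lambda$ is not a $\q$-algebra, we prove that it does not, for any $n\ge 1$. In fact the homotopy sheaves of motives of dimension $1$ have arbitrarily large dimension. The reason is that for each $n$ there is a $k$-torus whose generic point is not a product of norms of points of transcendence degree at most $n$, even modulo $R$-equivalence. For $\q$-algebras we prove the opposite statement conditionally. If the motivic $t$-structure exists over a field of characteristic $0$, then $\thom$ restricts to every $d_{\le n}$, and the related conjectures of Ayoub and Barbieri-Viale on $n$-motives hold.
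\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field and $\Lambda$ a commutative ring. Voevodsky's category $\dme(k,\Lambda)$ of motivic complexes carries the homotopy $t$-structure $\thom$. It is also filtered by the subcategories $d_{\le n}$ generated by the motives of smooth varieties of dimension at most $n$ (see \S3.4 of \cite{voe}). We prove that these two structures are incompatible whenever $k$ is finitely generated over $\q$ and $\Lambda$ is not a $\q$-algebra: there is an object of $d_{\le 1}$ that has a homotopy sheaf lying in no $d_{\le n}$ (Corollary \ref{cmain}). So $\thom$ restricts to none of the levels $n\ge 1$.

Let us explain the context. Bondarko \cite{bon} defined $\thom$ over a general base, described it through stalks at fields, and related it to an effectivity filtration. He conjectured that its heart consists of Rost's cycle modules, and asked for a theory with integral coefficients. This program was developed in \cite{bd}. The heart was computed in \cite{dfj}, rationally and also in equal characteristic after inverting the exponential characteristic. So an object of the heart is a collection of groups indexed by function fields, and it is natural to ask which fields are needed to generate it. For a motive of dimension $n$ one expects the fields of transcendence degree at most $n$ to suffice.

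With rational or \'etale coefficients this is known for $n\le 1$ (see \cite{bvk} and \cite{abv}). For $n\ge 2$ it belongs to a group of conjectures of Ayoub and Barbieri-Viale that are tied to the Bloch--Beilinson filtration; see \cite{abv} and \S4 of \cite{ayo}. One of them is reformulated for general coefficient rings in \cite{bint}. Our theorem shows that in Voevodsky's original Nisnevich category the expectation fails as soon as a single prime is not inverted. Moreover, it cannot be repaired by replacing $n$ with any function of $n$.

The counterexamples have a classical form. For each $n$ we construct a $k$-torus whose generic point is not a product of norms of points defined over fields of transcendence degree at most $n$. Similarly, there is a finite Galois module whose $H^1$ is not generated by corestrictions of classes defined over such fields. This should be compared with the norm residue theorem, by which all cohomology with coefficients in the appropriate twists of $\mu_\ell$ is generated by symbols.

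The proof rests on the following obstruction. Suppose that the $R$-equivalence classes of a torus are generated in dimension less than $q=\ell^r$, and let $N$ be its flasque lattice. Then the Frobenius map $N\to \Sym^q(N)/\ell$ lifts to a Galois-equivariant homomorphism $N\to\Sym^q(N)$. For the group $(\z/\ell)^{r+2}$ we exhibit a flasque lattice that has no such lift.

We also treat $\q$-algebras, but here our result is conditional. In Theorem \ref{trat} we deduce the conjectures mentioned from the existence of the motivic $t$-structure. So, if the latter exists over a finitely generated field $k$ of characteristic $0$, then for each $n\ge 1$ the $t$-structure $\thom$ restricts to $d_{\le n}$ if and only if $\Lambda$ is a $\q$-algebra. The ``only if'' part needs no conjecture.

Several ingredients come from earlier work. Flasque lattices and their relation to $R$-equivalence are due to Colliot-Th\'el\`ene and Sansuc \cite{cs}, and Kahn \cite{kahn} studied tori as objects of the heart of $\thom$. The use of Steenrod operations to bound dimensions is familiar from degree formulas \cite{merk} and from Vishik's work on torsion motives \cite{vish}. Our Galois module is modelled on the Heisenberg-type examples of Saltman and Bogomolov (\cite{salt}, \cite{bog}). The conditional argument uses Beilinson's results \cite{beil} and is close in spirit to his treatment of correspondences at generic points \cite{beilgen}.

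The paper is organized as follows. In \S\ref{sprel} we collect the facts on sheaves, lattices, and Steenrod operations that we need. In \S\ref{sfrob} we establish the obstruction and construct the lattices; this section uses only Chow groups and group cohomology. The statements on $\thom$ are proved in \S\ref{smain}.

\section{Preliminaries: generation of sheaves, flasque lattices, and Steenrod operations}\label{sprel}

We fix our conventions in \S\ref{snot}. In \S\ref{sgen} we translate our problem into a question on generators of sheaves. In \S\ref{sflas} we recall flasque lattices, and in \S\ref{sst} we prove a congruence for powers of divisor classes.

\subsection{Notation and conventions}\label{snot}

Throughout, $k$ is a perfect field, $\ell$ is a prime distinct from its characteristic, and $q=\ell^r$ for some $r\ge 1$. A {\it function field} is a finitely generated extension of $k$; transcendence degrees are taken over $k$.

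$\dme(k,\Lambda)$ is the category of unbounded $\Lambda$-linear motivic complexes for the Nisnevich topology, and $\mg(X)$ is the motive of a smooth variety $X$. We write $d_{\le n}$ for the localizing subcategory generated by the $\mg(X)$ with $\dim X\le n$. We say that $\thom$ {\it restricts} to $d_{\le n}$ if this subcategory is stable under $\thom$-truncations.

Unless stated otherwise, a {\it sheaf} is an object of the heart of $\thom$, i.e., a homotopy invariant Nisnevich sheaf of $\Lambda$-modules with transfers. The $\thom$-cohomology sheaves of a motive $E$ are denoted by $H^i(E)$, and we set $h_0(X)=H^0(\mg(X))$. For a function field $K=k(X)$ the stalk $F(K)$ is the direct limit of $F(U)$ over dense open $U\subset X$. Transfers give norm maps $\Nm_{K'/K}:F(K')\to F(K)$ for finite extensions.

We will use the following standard facts (see \cite{voe} and \cite{mvw}). The motives $\mg(X)$ are compact and lie in $\thom$-degrees $\le 0$, and $\thom$ is non-degenerate. We have
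$$\Hom(\mg(X),F[i])=H^i_{Nis}(X,F),\qquad H^i(E)(K)=\varinjlim\nolimits_U\Hom(\mg(U),E[i]).$$
Stalks are exact functors, and $F(X)\to F(k(X))$ is injective for smooth connected $X$.

\subsection{On $n$-generated sheaves}\label{sgen}

\begin{defi}\label{dgen}
For a sheaf $F$ let $F_{\le n}$ be the image of $\bigoplus h_0(X)\to F$, where the sum runs over all sections of $F$ over smooth varieties $X$ of dimension at most $n$.

Following \cite{abv}, we call $F$ {\it $n$-generated} if $F_{\le n}=F$. We call $F$ {\it $n$-null} if $F(K)=0$ for all function fields $K$ of transcendence degree at most $n$.
\end{defi}

\begin{pr}\label{pgen}
1. The group $F_{\le n}(K)$ is generated by the elements $\Nm_{K'/K}(x|_{K'})$, where $K'/K$ is finite, $K_0\subset K'$ is a function field of transcendence degree at most $n$, and $x\in F(K_0)$. In particular, $F_{\le n}$ depends only on the underlying sheaf of abelian groups with transfers.

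2. $F/F_{\le n}$ is $n$-null, and every morphism from an $n$-generated sheaf to an $n$-null one is zero. The class of $n$-generated sheaves is closed under quotients and extensions.

3. A sheaf that belongs to $d_{\le n}$ is $n$-generated.

4. Assume that for each object $E$ of $d_{\le n}$ all subsheaves of $H^0(E)$ are $n$-generated. Then the $n$-generated sheaves form a Serre subcategory, and a motive belongs to $d_{\le n}$ if and only if all its cohomology sheaves are $n$-generated.
\end{pr}
\begin{proof}
1. The module $h_0(X)(K)$ is generated by the closed points of $X_K$. A point with residue field $K'$ acts by pulling back along $\spe K'\to X$ and then taking the norm. This pullback factors through a residue field $K_0$ of $X$. Conversely, the elements listed belong to $F_{\le n}(K)$, since $F_{\le n}(K_0)=F(K_0)$.

2. The first statement follows from the exactness of stalks. An $n$-null sheaf has no nonzero sections over smooth varieties of dimension at most $n$; this gives the second one. So a sheaf is $n$-generated exactly when it has no nonzero morphisms to $n$-null sheaves, and the last statement follows.

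3. If $\dim X\le n$ then $F/F_{\le n}$ vanishes on the small Nisnevich site of $X$. Hence it is right orthogonal to all shifts of $\mg(X)$, and so to $d_{\le n}$. Thus the projection $F\to F/F_{\le n}$ is zero if $F$ lies in $d_{\le n}$.

4. A subsheaf of an $n$-generated sheaf is a quotient of a subsheaf of some $H^0(\bigoplus\mg(X_i))$ with $\dim X_i\le n$. Together with assertion 2 this gives the Serre property.

Now let all $H^i(E)$ be $n$-generated. By Brown representability the embedding of $d_{\le n}$ has a right adjoint (see \cite{nee}). So there is a distinguished triangle $E'\to E\to E''$ with $E'$ in $d_{\le n}$ and $E''$ right orthogonal to $d_{\le n}$. The sheaves $H^i(E'')$ are $n$-null by orthogonality, and they are $n$-generated by the Serre property. Hence $E''=0$. The converse implication is part of our assumption.
\end{proof}

\subsection{Flasque lattices and tori: reminder}\label{sflas}

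Let $G$ be a finite group. A {\it lattice} is a $G$-module that is free of finite rank over $\z$. A {\it permutation module} is a $G$-module with a $G$-stable $\z$-basis, possibly infinite. A lattice $N$ is {\it flasque} if $\Ext^1_G(N,P)=0$ for all permutation lattices $P$; the vanishing then holds for all permutation modules. Every lattice embeds into a permutation lattice with flasque cokernel (see \S1 of \cite{cs}).

It follows that each finite $G$-module $W$ fits into an exact sequence
\begin{equation}\label{ecover}
0\to P'\to N\to W\to 0
\end{equation}
with $P'$ a permutation lattice and $N$ a flasque lattice. Indeed, write $W=P_0/A_0$ with $P_0$ free of finite rank over $\z[G]$, and embed $A_0$ into a permutation lattice $P'$ with flasque cokernel. The pushout $N$ of $P_0\leftarrow A_0\to P'$ is an extension of $P'/A_0$ by $P_0$, so it is a flasque lattice.

Now let $G$ be the Galois group of an extension $L/k$. For a finitely generated $G$-module $A$ let $D(A)$ be the group of multiplicative type with character module $A$. Thus $D(A)(X)=\Hom_G(A,\mathcal{O}(X_L)^*)$. This is a sheaf in our sense, with the usual norm maps, and it is also an \'etale sheaf.

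For a flasque lattice $N$ choose an exact sequence $0\to A\to P\to N\to 0$ with $P=\z[G]^s$. We denote the dual sequence of tori by
\begin{equation}\label{etori}
1\to S\to \Pi\to T\to 1,
\end{equation}
and we let $F_N$ be the cokernel of $\Pi\to T$ in the heart of $\thom$. By Hilbert's Theorem 90, $F_N$ is the Nisnevich sheaf associated with $H^1_{et}(-,S)$. By Theorem 2 of \cite{cs}, $F_N(K)$ is the group of $R$-equivalence classes in $T(K)$.

\subsection{A congruence for powers of divisor classes}\label{sst}

The following is a case of the Wu formula for a primitive Steenrod operation. We derive it from the formula for the total operation.

\begin{pr}\label{pwu}
Let $\pi:Z\to Y$ be a projective morphism of smooth connected quasi-projective $k$-varieties of the same dimension. There is a class $w\in CH^{q-1}(Z)$ such that for every finite extension $L/k$ and every $z\in CH^1(Z_L)$ we have
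$$(\pi_*z)^q\equiv \pi_*(z^q+wz) \pmod{\ell\, CH^q(Y_L)}.$$
\end{pr}
\begin{proof}
Write $Ch=CH/\ell$. Brosnan \cite{bro} constructed operations $\St^i$ on $Ch^*$ of smooth quasi-projective $k$-varieties, raising codimension by $i(\ell-1)$, with $\St^0$ the identity. Their sum $\St$ is a ring endomorphism that commutes with pullbacks, and $\St(x)=x+x^\ell$ for $x\in Ch^1$. Moreover,
$$\St(\pi_*z)=\pi_*(\St(z)\cdot b)$$
for all $z$, where $b$ is a characteristic class of $\pi^*T_Y-T_Z$ with constant term $1$. The same formula holds for $Z_L\to Y_L$, with the pullback of $b$.

For $\lambda\in\ff_q$ put $\St_\lambda=\sum\lambda^i\St^i$. This is an $\ff_q$-algebra endomorphism of $Ch^*\otimes\ff_q$. By homogeneity it satisfies a formula of the same shape. Hence for any composite $\Phi$ of such operations we have
$$\Phi(\pi_*z)=\pi_*(\Phi(z)\cdot b_\Phi),$$
where $b_\Phi\in Ch^*(Z)\otimes\ff_q$ has constant term $1$ and does not depend on $L$ or $z$.

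The polynomial $X-X^q$ is a composite of polynomials of the form $X+\lambda X^\ell$. To see this, choose a complete flag $0=V_0\subset\dots\subset V_r=\ff_q$ of $\fl$-subspaces and put $e_i=X\prod_{0\neq v\in V_i}(1-X/v)$. These polynomials are additive, $e_r=X-X^q$, and $e_i=e_{i-1}-e_{i-1}(v)^{1-\ell}e_{i-1}^\ell$ for $v\in V_i\setminus V_{i-1}$.

So we can choose $\Phi$ with $\Phi(x)=x-x^q$ for all $x\in Ch^1$. Let $b'$ be the component of $b_\Phi$ of codimension $q-1$. Comparing the terms of codimension $q$ we obtain $(\pi_*z)^q=\pi_*(z^q-b'z)$. Finally, apply an $\fl$-linear retraction $\ff_q\to\fl$ to the coefficients, and let $w$ be an integral lift of the image of $-b'$.
\end{proof}

\section{On Frobenius lifts for flasque lattices}\label{sfrob}

In \S\ref{sdiv} we attach divisor classes to the points of a torus, and find a constraint on them for norms of points of small transcendence degree. In \S\ref{suniv} we apply this constraint to a universal point. In \S\ref{sex} we construct lattices that violate it.

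\begin{defi}\label{dlift}
A {\it $q$-Frobenius lift} for a $G$-lattice $N$ is a homomorphism of $G$-modules $\varphi:N\to\Sym^q(N)$ such that $\varphi(x)\equiv x^q \pmod \ell$ for all $x\in N$.
\end{defi}

For example, a permutation lattice has such a lift: send each basis element $e$ to $e^q$.

\subsection{Divisor classes attached to points of tori}\label{sdiv}

Fix $L/k$ with group $G$, a flasque lattice $N=P/A$, and the tori (\ref{etori}). Let $Y$ be a smooth connected quasi-projective variety with function field $K$.

A point $t\in T(K)$ is a $G$-homomorphism $A\to (K\otimes_kL)^*$. The group $\Div(Y_L)$ is a permutation module and $N$ is flasque. Hence $\dv\circ\, t$ extends to a $G$-homomorphism $P\to\Div(Y_L)$, and the latter induces a $G$-homomorphism
$$c:N\to CH^1(Y_L).$$
We call $c$ a {\it class map} of $t$. Two class maps of $t$ differ by a map that factors through a $G$-homomorphism $N\to\Div(Y_L)$. The sum of class maps of $t$ and $t'$ is a class map of $tt'$.

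\begin{defi}
A $G$-homomorphism $c:N\to CH^1(Y_L)$ is {\it liftable} if there is a $G$-homomorphism $\varphi:N\to CH^q(Y_L)$ with $\varphi(x)\equiv c(x)^q\pmod\ell$ for all $x\in N$. A point of $T(K)$ is {\it liftable} if it has a liftable class map.
\end{defi}

\begin{pr}\label{plift}
1. All class maps of a liftable point are liftable. Liftable points form a subgroup of $T(K)$ that contains the $\ell$-th powers and the image of $\Pi(K)$.

2. If $n<q$ then every element of $T_{\le n}(K)$ is liftable.
\end{pr}
\begin{proof}
1. Raising to the power $q$ is additive modulo $\ell$. So liftable maps form a subgroup of $\Hom_G(N,CH^1(Y_L))$, and it contains all multiples of $\ell$. The homomorphism $\Div(Y_L)\to CH^q(Y_L)$ that sends each prime divisor $D$ to $[D]^q$ is $G$-equivariant, and it is congruent to the $q$-th power modulo $\ell$. Hence the maps that factor equivariantly through $\Div(Y_L)$ are liftable. Lastly, a point coming from $\Pi(K)$ has $0$ as a class map.

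2. By Proposition \ref{pgen}(1) it suffices to consider $t=\Nm_{K'/K}(t_0)$, where $t_0\in T(K_0)$ and $K_0\subset K'$ has transcendence degree at most $n$.

We use Gabber's theorem (Theorem 2.1 in Expos\'e X of \cite{ilo}): an integral quasi-projective $k$-variety admits a projective alteration of degree prime to $\ell$ with smooth connected source. In characteristic $0$ resolution of singularities suffices. Thus there is a smooth connected projective $X$ such that $k(X)/K_0$ is finite of degree prime to $\ell$. The $K'$-algebra $K'\otimes_{K_0}k(X)$ has dimension prime to $\ell$. So it has a residue field $K''$ of degree prime to $\ell$ over $K'$.

Take the closure of the image of $\spe K''\to Y\times X$, normalize it in $K''$, and apply Gabber's theorem again. We obtain a smooth connected $Z$ and morphisms
$$Y\stackrel{\pi}{\longleftarrow}Z\stackrel{h}{\longrightarrow}X,$$
where $\pi$ is projective, surjective and generically finite, $h$ is dominant, and $d=[k(Z):K']$ is prime to $\ell$. We have $t^d=\Nm_{k(Z)/K}(h^*t_0)$.

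Let $c_0:N\to CH^1(X_L)$ be a class map of $t_0\in T(k(X))$. The maps $h^*$ and $\pi_*$ on divisors are $G$-equivariant. They are compatible with the pullback and the norm of rational functions (for the latter see Proposition 1.4 of \cite{ful}). Hence $c=\pi_*h^*c_0$ is a class map of $t^d$.

Since $\dim X<q$, we have $c_0(x)^q=0$ for all $x\in N$. Proposition \ref{pwu} therefore gives
$$c(x)^q\equiv\pi_*(w\cdot h^*c_0(x))\pmod\ell.$$
The right hand side is additive in $x$. It is also $G$-equivariant, because $w$ is defined over $k$. So $t^d$ is liftable, and by assertion 1 so is $t$.
\end{proof}

\subsection{The obstruction}\label{suniv}

\begin{theo}\label{tobs}
Let $N$ be a flasque lattice for the Galois group of $L/k$. If the sheaf $F_N$ is $n$-generated for some $n<q$, then $N$ has a $q$-Frobenius lift.
\end{theo}
\begin{proof}
We have $\Pi=(\Res_{L/k}\gm)^s$, where $\Res$ denotes Weil restriction. Consider the $\Pi$-torsor
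$$V=\Res_{L/k}(\mathbb{A}^{q+1}_L\setminus\{0\})^s\longrightarrow B=\Res_{L/k}(\mathbb{P}^q_L)^s$$
and put $Y=V/S$. This is a $T$-torsor over $B$, so it is smooth, geometrically connected, and quasi-projective. Let $K=k(Y)$.

The variety $B_L$ is a product of copies of $\mathbb{P}^q_L$ indexed by the elements $e$ of the standard $\z$-basis of $P$. Thus $CH^*(B_L)$ is the quotient of $\Sym(P)$ by the elements $e^{q+1}$. The morphism $Y_L\to B_L$ is a fibre product of $\gm$-torsors whose classes form a basis of $A\subset P$. By the localization sequence, $CH^*(Y_L)$ is the quotient of $CH^*(B_L)$ by the ideal generated by $A$. We get $G$-equivariant isomorphisms
\begin{equation}\label{esym}
\Sym^i(N)\cong CH^i(Y_L)\qquad(i\le q)
\end{equation}
that respect products.

The first homogeneous coordinates $x_e$ of the factors define a $\Pi$-equivariant rational map $V\dashrightarrow\Pi$ over $k$. Dividing by $S$ we obtain a point $t\in T(K)$. For $a=\sum a_ee\in A$ the function $t(a)=\prod x_e^{a_e}$ has divisor $\sum a_eD_e$, where $D_e\subset Y_L$ is the preimage of the hyperplane $x_e=0$. So $e\mapsto D_e$ extends $\dv\circ\, t$, and the corresponding class map is the isomorphism (\ref{esym}) for $i=1$.

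Since $F_N$ is $n$-generated, Proposition \ref{pgen}(1) shows that $T(K)$ is generated by $T_{\le n}(K)$ and the image of $\Pi(K)$. By Proposition \ref{plift} our class map is liftable. In view of (\ref{esym}), this says that $N$ has a $q$-Frobenius lift.
\end{proof}

\subsection{Lattices without Frobenius lifts}\label{sex}

Let $\ff$ be the field with $\ell^2q$ elements, and let $G\cong(\z/\ell)^{r+2}$ be its additive group. It acts on the polynomial ring $\ff[u]$ by the translations $u\mapsto u+g$. Let $W\subset\ff[u]$ be the submodule of polynomials of degree at most $1$.

\begin{pr}\label{pex}
For any sequence (\ref{ecover}) for this $W$, the lattice $N$ has no $q$-Frobenius lift.
\end{pr}
\begin{proof}
The map $N\to W$ extends to a $G$-equivariant ring homomorphism $\rho:\Sym(N)\to\ff[u]$. It sends $\Sym^q(N)$ to polynomials of degree at most $q$.

Consider the cocycle $a:G\to W$ that sends $g$ to the constant polynomial $g^\ell$. On the cyclic subgroup generated by $g$ it is the coboundary of $g^{\ell-1}u$. So the image of $a$ in $H^2(G,P')$ vanishes on all cyclic subgroups.

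Now $P'$ is a sum of modules $\z[G/H]$. By Shapiro's lemma we have $H^1(G,\z[G/H])=0$ and $H^2(G,\z[G/H])=\Hom(H,\q/\z)$. An element of the latter group is detected on the cyclic subgroups of $H$. Hence $a$ maps to zero in $H^2(G,P')$, and there is a cocycle $\alpha:G\to N$ with $\rho\circ\alpha=a$. Moreover, $H^1(G,N)$ embeds into $H^1(G,W)$, so it is killed by $\ell$. Thus there is an $x\in N$ such that
$$gx=x+\ell\alpha(g)\qquad\text{for all }g\in G.$$

Suppose that $\varphi$ is a $q$-Frobenius lift. Write $\varphi(x)=x^q+\ell f$ with $f\in\Sym^q(N)$. Since $\varphi$ is additive and equivariant,
$$\ell\varphi(\alpha(g))=g\varphi(x)-\varphi(x)=(x+\ell\alpha(g))^q-x^q+\ell(gf-f).$$
As $\ell$ divides $q$, the element $(x+\ell\alpha(g))^q-x^q$ is divisible by $\ell^2$. The group $\Sym^q(N)$ is torsion-free, so we can divide by $\ell$ and obtain
$$\alpha(g)^q\equiv\varphi(\alpha(g))\equiv gf-f\pmod\ell.$$
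Apply $\rho$ and set $u=0$. For $p=\rho(f)$ we find $g^{\ell q}=p(g)-p(0)$ for all $g\in\ff$. Since $\deg p\le q$, this gives a polynomial of degree $\ell q$ with $\ell^2q$ roots, which is impossible.
\end{proof}

\section{Main results: $\thom$ and the dimension filtration}\label{smain}

In \S\ref{sneg} we prove our unconditional results. In \S\ref{srat} we turn to rational coefficients; the motivic $t$-structure is used only there.

\subsection{Homotopy sheaves of $1$-motives have unbounded dimension}\label{sneg}

For a finite commutative $k$-group $\mu$ killed by $\ell$, let $\hh^1(\mu)$ be the Nisnevich sheaf associated with $H^1_{et}(-,\mu)$. It is homotopy invariant and has transfers. Its stalks are the groups $H^1(K,\mu)$, and its norm maps are the corestrictions.

\begin{theo}\label{tmain}
Let $1\le n<\ell^r$.

I. Assume that $k$ has a Galois extension $L$ with group $(\z/\ell)^{r+2}$.

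1. There is a $k$-torus $T$ split by $L$ whose sheaf of $R$-equivalence classes is not $n$-generated. The generic point of $T$ is not $R$-equivalent to a product of norms of points defined over fields of transcendence degree at most $n$.

2. There is a finite commutative $k$-group $\mu$ killed by $\ell$ such that $\hh^1(\mu)$ is not $n$-generated.

II. Assume that some finite extension $k'$ of $k$ has a Galois extension with group $(\z/\ell)^{r+2}$, and that $\ell$ is not invertible in $\Lambda$. Then there is an object $E$ of $d_{\le 1}\subset\dme(k,\Lambda)$ such that $H^0(E)$ is not $n$-generated, and hence does not belong to $d_{\le n}$. For $\Lambda=\z$ or $\fl$ one can take $E$ to be a compact Artin--Tate motive.
\end{theo}
\begin{proof}
I.1. Identify the Galois group with the group $G$ of \S\ref{sex}. Choose a sequence (\ref{ecover}) for the module $W$ defined there, and take $T$ as in (\ref{etori}). By Theorem \ref{tobs} and Proposition \ref{pex}, the sheaf $F_N$ is not $n$-generated.

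Suppose that the generic point of $T$ has zero image in $F_N/(F_N)_{\le n}$. Sections inject into generic stalks, so the identity section in $T(T)$ has zero image as well. Every section of $T$ is a pullback of the identity. Hence this quotient sheaf is zero, a contradiction.

2. Put $\mu=D(W)$. The dual of (\ref{ecover}) is an exact sequence $1\to\mu\to S\to D(P')\to 1$ of \'etale sheaves with transfers. It induces a morphism of sheaves $\hh^1(\mu)\to F_N$. This morphism is surjective by Hilbert's Theorem 90 for the quasi-trivial torus $D(P')$. It remains to apply Proposition \ref{pgen}(2).

II. First let $k'=k$. Choose an exact sequence $P_2\to P_1\to P_0\to W\to 0$ with $P_i$ free of finite rank over $\fl[G]$. Let $C$ be the complex of sheaves in degrees $0,1,2$ with terms $\Hom_G(P_i,\z_{tr}(\spe L)/\ell)$. Each term is a finite sum of copies of $\z_{tr}(\spe L)/\ell$. So the twist $C(1)$ is a compact Artin--Tate motive with coefficients in $\fl$, and it lies in $d_{\le 1}$.

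Let $\varepsilon$ be the morphism from the \'etale site to the Nisnevich one. We have $\z(1)=\gm[-1]$, so by Kummer theory the cone of $\fl(1)\to R\varepsilon_*\mu_\ell$ lies in degrees $\ge 2$. The same holds after tensoring with $\mg(\spe L)$. As $C$ lies in non-negative degrees, the cone of $C(1)\to R\varepsilon_*\varepsilon^*C(1)$ lies in degrees $\ge 2$ too.

The complex $\varepsilon^*C(1)$ is $D(P_0)\to D(P_1)\to D(P_2)$. Its cohomology is $\mu$ in degree $0$ and zero in degree $1$. Therefore
$$H^1(C(1))\cong R^1\varepsilon_*\mu=\hh^1(\mu).$$

Now put $E=C(1)[1]\otimes_{\fl}\Lambda/\ell$. This is a $\Lambda$-linear motivic complex built from copies of $\mg(\spe L)(1)\otimes^{\mathbf{L}}_\Lambda\Lambda/\ell$, so it lies in $d_{\le 1}$. As a sheaf of abelian groups with transfers, $H^0(E)$ is a direct sum of copies of $\hh^1(\mu)$. This sum is not empty, because $\Lambda/\ell\neq 0$. By assertion I.2 and Proposition \ref{pgen}(1--3), $H^0(E)$ is not $n$-generated and does not belong to $d_{\le n}$.

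In general, let $f:\spe k'\to\spe k$ be the projection, and construct $E'$ over $k'$ as above. Since $f$ is finite \'etale, $f_*$ is $t$-exact and sends the motive of a smooth $k'$-variety to its motive over $k$. So $E=f_*E'$ lies in $d_{\le 1}$. The functor $f^*$ preserves $n$-generated sheaves, and $H^0(E')$ is a direct summand of $f^*H^0(E)$. Hence $H^0(E)$ is not $n$-generated.
\end{proof}

\begin{coro}\label{cmain}
Assume either that $k$ is finitely generated over $\q$ and $\Lambda$ is not a $\q$-algebra, or that $k$ is a finite extension of $\q_\ell$ and $\ell$ is not invertible in $\Lambda$.

Then there is an object $E$ of $d_{\le 1}\subset\dme(k,\Lambda)$ such that $H^0(E)$ belongs to no $d_{\le n}$. In particular, $\thom$ does not restrict to $d_{\le n}$ for any $n\ge 1$.
\end{coro}
\begin{proof}
In the first case choose a prime $\ell$ that is not invertible in $\Lambda$. The assumption of Theorem \ref{tmain}(II) then holds for every $r$: use subextensions of $k(\mu_m)$, where $m$ is a product of many primes congruent to $1$ modulo $\ell$. In the second case it holds by Kummer theory, since $\dim_{\fl}k'^*/k'^{*\ell}>[k':\q_\ell]$ for every finite $k'/k$.

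Take the direct sum over all $n$ of the motives given by the theorem, and apply Proposition \ref{pgen}(2,3).
\end{proof}

\begin{rema}\label{rmain}
1. Theorem \ref{tmain}(I.2) is also a statement on cycle modules. The groups $H^i(K,\mu\otimes\mu_\ell^{\otimes i-1})$ form one of the basic examples of \cite{rost}. For $\mu=\mu_\ell$ the norm residue theorem says that this cycle module is generated by one class defined over $k$.

For our $\mu$ it is not spanned by the corestrictions of products of symbols with classes defined in transcendence degree at most $n$. Indeed, a class of degree $0$ is defined over a finite extension of $k$. So for $i=1$ all the products in question are themselves defined in transcendence degree at most $n$.

2. The sheaves $F_N$ and $\hh^1(\mu)$ are torsion, and their \'etale sheafifications vanish. So our results do not contradict the rational and \'etale conjectures of \cite{abv} and \cite{ayo}.

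3. Our construction needs large elementary abelian Galois groups. It says nothing about finite or algebraically closed base fields.
\end{rema}

\subsection{Rational coefficients and the motivic $t$-structure}\label{srat}

Let $k$ have characteristic $0$, and let $\dmgm$ be the category of geometric motives over $k$ with rational coefficients. By the cancellation theorem \cite{canc}, the compact objects of $\dme(k,\q)$ form a full subcategory of it.

As in \cite{beil}, a $t$-structure $\tmot$ on $\dmgm$ is called {\it motivic} if it is non-degenerate, and if the tensor product and the $\ell$-adic realization are $t$-exact. Its existence is a conjecture. We write $H^{mot}_i$ for its cohomology in degree $-i$, so that $H_i^{mot}(X)=H^{mot}_i(\mg(X))$ realizes to the $i$-th homology of $X_{\overline{k}}$.

If $\tmot$ exists, then the following holds by \S\S1.3--1.5 of \cite{beil}. The $t$-structure is bounded, the objects of its heart have finite length, and the realization is exact and faithful on the heart. For a smooth connected projective $Y$ of dimension $e$, the objects $H^{mot}_i(Y)$ are semisimple, and
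$$\mg(Y)\cong\bigoplus\nolimits_iH_i^{mot}(Y)[i],\qquad H^{mot}_{e+j}(Y)\cong H^{mot}_{e-j}(Y)(j)\quad(j\ge 0).$$

\begin{theo}\label{trat}
Assume that $k$ has characteristic $0$, that $\tmot$ exists over $k$, and that $\Lambda$ is a $\q$-algebra. Let $n\ge 0$.

1. The $n$-generated sheaves form a Serre subcategory of the heart of $\thom$. A motive belongs to $d_{\le n}$ if and only if all its cohomology sheaves are $n$-generated. In particular, $\thom$ restricts to $d_{\le n}$.

2. The inclusion of $n$-generated sheaves into all sheaves has a left adjoint.

3. The functor $\ihom(\Lambda(1),-)$ sends $d_{\le n+1}$ into $d_{\le n}$.
\end{theo}
\begin{proof}
1. We check the assumption of Proposition \ref{pgen}(4). Forgetting the $\Lambda$-module structure preserves $d_{\le n}$, so for this purpose we may take $\Lambda=\q$.

Let $\pp_n$ be the Serre subcategory of the heart of $\tmot$ generated by the objects $H^{mot}_w(Y)(m)$, with $Y$ smooth projective, $m\ge 0$, and $w+m\le n$. It has two properties.

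(a) If $E'$ is a compact object of $d_{\le n}$, then all $H_i^{mot}(E')$ lie in $\pp_n$. Indeed, the motives with this property form a thick subcategory. By resolution of singularities it suffices to treat $\mg(Y)$ for $Y$ smooth projective of dimension at most $n$. This case follows from the hard Lefschetz isomorphism above.

(b) If $V$ lies in $\pp_n$ and $j>n$, then every morphism $\mg(U)\to V[j]$ vanishes on a dense open subset of $U$. To see this we may assume that $V$ is simple. By semisimplicity, $V[w+m]$ is then a direct summand of some $\mg(Y)(m)[m]$ with $w+m\le n$. The latter motive lies in $\thom$-degrees $\le 0$, while $j>w+m$.

Now let $U$ be a smooth connected affine variety of dimension greater than $n$, and let $\iota:Z\to U$ be a general linear section of dimension $n$. By the weak Lefschetz theorem for affine varieties (Corollary 3.4.1 of \cite{katz}), $\iota$ is bijective on homology in degrees $<n$ and surjective in degree $n$. Also $Z$ is smooth and affine, so it has no homology in degrees $>n$.

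Consider the $\tmot$-decomposition $M_{>n}\to\mg(U)\to M_{\le n}$, where the subscripts indicate homological degrees. The composite $\mg(Z)\to M_{\le n}$ fits into a distinguished triangle
$$V[n]\to\mg(Z)\to M_{\le n}\to V[n+1]$$
with $V\subset H_n^{mot}(Z)$. By (a) and (b), the composite $\mg(U)\to V[n+1]$ vanishes on some dense open $\nu:U'\to U$. Hence there is a morphism $\gamma:\mg(U')\to\mg(Z)$ such that $\nu-\iota\gamma$ factors through $M_{>n}$.

We claim that for each $E$ in $d_{\le n}$ and each $x:\mg(U)\to E$ we have
\begin{equation}\label{elef}
x\circ\nu=x\circ\iota\circ\gamma\quad\text{on a dense open subset of }U'.
\end{equation}
Since $\mg(U)$ is compact, $x$ factors through a compact object $E'$ of $d_{\le n}$ (Theorem 4.3.3 of \cite{nee}). The composite $M_{>n}\to E'$ factors through the $\tmot$-truncation $E'_{>n}$. By (a), this truncation is a finite extension of objects $V_j[j]$ with $j>n$ and $V_j$ in $\pp_n$. So (b) gives (\ref{elef}).

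Finally, let $F\subset H^0(E)$ be a subsheaf. An element of $F(K)$, for $K$ of transcendence degree greater than $n$, is represented by some $x:\mg(U)\to E$ as above whose class lies in $F(U)$. By (\ref{elef}), this element belongs to the image of the morphism $h_0(Z)\to F$ given by $x|_Z$. Hence $F$ is $n$-generated.

2. Fix $Z$, $U'$, and $\gamma$ for each $U$ as above. For a sheaf $F$ let $F'$ be the subsheaf generated by all the sections $x|_{U'}-\gamma^*(x|_Z)$ with $x\in F(U)$. Then $F/F'$ is $n-generated. If $F$ is $n$-generated, then it lies in $d_{\le n}$ by assertion 1, and so $F'=0$ by (\ref{elef}). Since $F'$ is functorial in $F$, the functor $F\mapsto F/F'$ is the adjoint required.

3. The functor $\ihom(\Lambda(1)[1],-)$ is $t$-exact and respects coproducts. On the heart it is Voevodsky's contraction $F\mapsto F_{-1}$ (see Lectures 23--24 of \cite{mvw}). By assertion 1 it suffices to show that $h_0(X)_{-1}$ is $n$-generated for smooth connected $X$ of dimension $e\le n+1$.

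Choose a smooth compactification $\overline{X}$. The Gysin triangles for a stratification of its boundary, together with cancellation, give a distinguished triangle
$$E(1)[1]\to\mg(X)\to\mg(\overline{X})$$
with $E$ in $d_{\le n}$. So we have an exact sequence $H^0(E)\to h_0(X)_{-1}\to h_0(\overline{X})_{-1}$. By duality, the stalk of the last sheaf at $K$ is $H^{2e-1}(\overline{X}_K,\Lambda(e-1))=0$. The sheaf $H^0(E)$ is $n$-generated by assertion 1, and the result follows.
\end{proof}

\begin{rema}
1. The existence of the adjoints in assertion 2 is conjectured in \cite{abv}, and assertion 3 is Conjecture 4.22 of \cite{ayo}. We have no unconditional proof of these statements or of assertion 1.

2. The identity (\ref{elef}) is the step that has no integral analogue. It recovers a section of a motive of dimension $n$ from its restriction to a subvariety of dimension $n$. Theorem \ref{tmain} shows that for tori no subvariety of bounded dimension can play this role.
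\end{rema}

\end{document}
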